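\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thr}{Theorem}
\newtheorem{cor}{Corollary}[thr]
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\newtheorem{define}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\nbb}{n^*_{\mathrm{bb}}}
\newcommand{\nseq}{n^*_{\mathrm{seq}}}
\newcommand{\LDP}{\cT_{\epsilon\text{-LDP}}}

\title{The Power of Full Interaction in Distributed Hypothesis Testing under Information Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
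\maketitle

\begin{abstract}
Kazemi, Pensia and Jog showed that sequential interaction saves only a constant factor when testing between two distributions under information constraints, and they asked about fully interactive (blackboard) protocols. We study this question for arbitrary composite hypotheses and arbitrary constraints. We prove that any testing problem that $n$ agents can solve on a blackboard can be solved, under the same constraint, by $O(n^3d^2)$ agents who each speak once. Here $d$ is the information radius of the model, which is at most the number of bits in one sample. The bound does not depend on the number of rounds, the message length or the privacy level, and it extends to estimation in any metric. It cannot be improved below $n^2d^2$, up to logarithmic factors. For models with $M$ distributions we prove that full interaction saves at most a factor $O(\log M)$, and that this is optimal. Both results come from characterising the sample complexity by a single use of a channel. Under local privacy, our characterisation is tight up to universal constants once the error probability is below $1/M$. The main tools are: (i) a one-shot bound comparing the transcript of a blackboard protocol under a mixture and under a product distribution; and (ii) a sequential protocol that measures its progress by what it learns about samples it never sees.
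\end{abstract}

\section{Introduction}
In distributed inference, each sample belongs to a different agent, who may reveal only limited information about it. A basic issue is how many samples the agents can save by reacting to one another. They may speak simultaneously, or once each in sequence, or as often as they like on a shared blackboard. Earlier work gives the following picture.
\begin{itemize}
\item \emph{Two simple hypotheses:} Under every convex constraint, sequential protocols and simultaneous protocols have the same sample complexity up to a constant factor~\cite{KPJ25}.
\item \emph{Sequential versus simultaneous protocols:} For richer problems the gap can be exponential in the number of bits in a sample~\cite{KLNRS11}.
\item \emph{Blackboard versus sequential protocols:} The known general simulations have a cost that is exponential in the message length~\cite{SVW16}, or that may grow with the number of rounds~\cite{JMNR19}. Under local privacy, the two models were conjectured to be polynomially related. This was refuted by a search problem over a very large sample space~\cite{JMR20}.
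\end{itemize}
Kazemi, Pensia and Jog~\cite{KPJ25} end by asking whether the blackboard significantly reduces the sample complexity of testing. We show that for every testing problem and every constraint, the saving is at most polynomial in the number of agents and the size of a sample. We also determine the largest possible saving in terms of the number of distributions.

\paragraph{Constraints and protocols:}
Agents $1,\dots,n$ hold independent samples from an unknown distribution on a finite set $\cX$. A \emph{constraint} is a nonempty set $\cT$ of channels from $\cX$ to finite sets. We assume that $\cT$ is closed under post-processing, and under choosing one of finitely many channels with a public coin whose outcome is appended to the output. Taking this closure adds nothing to the power of public-coin sequential protocols. The main examples are $\cT_D$, the closure of the channels with $D$ outputs, and $\LDP$, the channels with $T(y|x)\le e^{\epsilon}T(y|x')$ for all $x,x',y$.

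\begin{define}[Information-constrained hypothesis testing]\label{def:main}
Let $\cP$ be any set of distributions on $\cX$, partitioned into two or more nonempty \emph{hypotheses}. A protocol has error $\delta$ if, for every $P\in\cP$, it names the hypothesis containing $P$ with probability at least $1-\delta$ when the samples come from $P$.
\begin{enumerate}
\item (Sequential) Agent $t$ sends $Y_t=T^t(X_t)$, where $T^t\in\cT$ is determined by public coins and $Y_1,\dots,Y_{t-1}$. The least number of agents that achieves error $\delta$ is $\nseq(\delta)$.
\item (Blackboard) The protocol is a finite rooted tree whose leaves are labelled by answers. Each internal node is a public coin or belongs to an agent. At her own nodes, an agent chooses a child at random, with a law that depends on the node and her sample. The leaf reached is the \emph{transcript}. The protocol \emph{obeys} $\cT$ if, for each $i$ and each fixed value of the other samples, the channel from $x_i$ to the transcript is in $\cT$. The least number of agents that achieves error $\delta$ while obeying $\cT$ is $\nbb(\delta)$.
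\end{enumerate}
We omit $\delta$ when $\delta=1/3$.
\end{define}

Obeying $\LDP$ is the usual notion of fully interactive local privacy. A protocol in which each agent writes at most $b$ bits obeys $\cT_{2^b}$: once the choices at all nodes not owned by $i$ are sampled in advance, at most $2^b$ leaves remain reachable. Every sequential protocol is a blackboard protocol obeying $\cT$, so $\nbb(\delta)\le\nseq(\delta)$.

\begin{question}\label{q:poly}
Is there a polynomial bound on $\nseq$ in terms of $\nbb$ and $\log|\cX|$ that holds for all hypotheses and all constraints?
\end{question}

A direct simulation does not give one. To ask an agent a second question, a sequential protocol would need a fresh agent who gives the same first answer. With $b$-bit answers, this can take $2^b$ attempts. Nevertheless, Theorem~\ref{thm:poly} answers Question~\ref{q:poly} affirmatively.

\begin{question}\label{q:finite}
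When $|\cP|=M$, is there a formula for the sample complexity in terms of one use of a channel, as there is for $M=2$? How large can $\nseq/\nbb$ be?
\end{question}

Theorems~\ref{thm:finite} and~\ref{thm:finite-tight} give such a formula within a factor $\log M$, and show that the largest possible ratio is $\Theta(\log M)$.

\subsection{Preliminaries}
Let $H(P,Q)=1-\sum_x\sqrt{P(x)Q(x)}$ be the Hellinger-$1/2$ divergence. We write $Pf=\sum_xP(x)f(x)$.

\begin{fact}[Divergences~\cite{PW25}]\label{fact:div}
The divergences $\TV$, $H$ and $\KL$ are jointly convex and satisfy data processing. Moreover, $\TV^2\le 2H\le\KL$ and $\TV^2\le\KL/2$. If $Z_1,\dots,Z_s$ are independent, then $\sum_iI(Z_i;Y)\le I(Z_1,\dots,Z_s;Y)$.
\end{fact}

\begin{fact}[Factorisation]\label{fact:factor}
A blackboard protocol reaches a leaf $\tau$ on input $(x_1,\dots,x_n)$ with probability $\prod_ig_i(\tau,x_i)$, for some non-negative functions $g_i$.
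\end{fact}

This follows by grouping the transition probabilities on the path to $\tau$ by their owner.

\begin{fact}[Private channels]\label{fact:ldp}
Let $0<\epsilon\le1$.
\begin{enumerate}
\item For each $T\in\LDP$ there are a probability vector $(w_y)$ and functions $f_y:\cX\to[-1,1]$ such that $\KL(TP\|TQ)\le 11\epsilon^2\sum_yw_y(Pf_y-Qf_y)^2$ for all $P,Q$.
\item For $f:\cX\to[-1,1]$, the channel $R_f$ that outputs a sign with mean $\epsilon f(x)/3$ is in $\LDP$.
\end{enumerate}
\end{fact}

For the first item, fix $x_0$, put $w_y=T(y|x_0)$, and write $T(y|x)=w_y(1+2\epsilon f_y(x))$. Then use $\KL\le\chi^2$ and $TQ(y)\ge w_y/e$. The second holds because $(1+\epsilon/3)/(1-\epsilon/3)\le1+\epsilon$.

\paragraph{Notation:}
Logarithms are natural, and $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants. Sample complexities may be infinite. We write $\Pi_P$ for the law of the transcript of $\Pi$ when all samples come from $P$. A \emph{prior} is a finitely supported distribution $\mu$ on $\cP$. Given a prior, we draw $P\sim\mu$, let $X_0,X_1,\dots$ be i.i.d.\ from $P$, and put $\bar P=\E P$ and $X_i^j=(X_i,\dots,X_j)$.

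\subsection{Main Results}
Define the \emph{information radius}
\[
d=\max\Big\{1,\ \inf_R\sup_{P\in\cP}\KL(P\|R)\Big\}\le\max\{1,\log|\cX|\}.
\]
Every prior satisfies $I(P;X_0)\le d$. For a prior $\mu$ and an integer $m\ge1$, let
\[
J_m(\mu)=\sup_{T\in\cT}I\big(X_1^m;\,T(X_0)\big).
\]
This is the most that one constrained message can reveal about $m$ other raw samples. Our first result says that if $J_m(\mu)$ is small, then no amount of interaction can detect that the samples are dependent.

\begin{thr}[One-shot bound for mixtures]\label{thm:oneshot}
Let $\Pi$ be a blackboard protocol with $n$ agents that obeys $\cT$. For every prior $\mu$ and every $m\ge1$,
\[
\TV\big(\E\,\Pi_P,\ \Pi_{\bar P}\big)\le n\sqrt{d/m}+2\sqrt{nJ_m(\mu)}.
\]
\end{thr}

Call a prior \emph{unresolved} if it gives mass at most $0.9$ to every hypothesis, and set
\[
\Gamma=\sup_{m\ge1}\ \inf_{\mu\text{ unresolved}}\frac{J_m(\mu)}{m}.
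\]
Our main theorem shows that $\Gamma$ characterises both sample complexities up to polynomial factors.

\begin{thr}[Full interaction helps at most polynomially]\label{thm:poly}
For every testing problem and every constraint,
\[
(d\,\Gamma)^{-1/3}\lesssim\nbb\le\nseq\lesssim d/\Gamma,
\qquad\text{and hence}\qquad
\nseq\lesssim(\nbb)^3d^2 .
\]
If $\cT=\LDP$ with $0<\epsilon\le1$, then also $\nseq\lesssim\epsilon^2(\nbb)^2d$.
\end{thr}

Thus any lower bound against sequential protocols that is superpolynomial in $d$ gives a superpolynomial lower bound against blackboard protocols. The constraint is preserved exactly, so the theorem also covers long messages, large $\epsilon$, approximate privacy and combinations of these. The proof applies to estimation as well.

\begin{cor}[Estimation]\label{cor:est}
Let $\vartheta$ map $\cP$ into a metric space. Suppose that a blackboard protocol with $n$ agents obeys $\cT$ and, for every $P\in\cP$, estimates $\vartheta(P)$ within distance $r$ with probability at least $0.99$. Then a sequential protocol with $O(n^3d^2)$ agents and channels in $\cT$ estimates $\vartheta(P)$ within $5r$ with probability at least $2/3$, for every $P\in\cP$.
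\end{cor}

The next result shows that the exponent of $d$ in Theorem~\ref{thm:poly} is optimal, and that the exponent of $\nbb$ is at least $2$.

\begin{thr}[A quadratic separation]\label{thm:quad}
There is a universal constant $k_0$ such that the following holds. For all integers $n\ge1$ and $k\ge k_0+80\log n$, there are two composite hypotheses and a constraint $\cT_D$ with $\log D\lesssim\log(nk)$ for which
\[
\nbb\le5n,\qquad d\lesssim k\log(nk),\qquad \nseq\gtrsim n^2k^2 .
\]
\end{thr}

Now suppose that $\cP$ is finite. Call a prior \emph{balanced} if it gives mass at most $1/2$ to every hypothesis. With $P,P'$ drawn independently from $\mu$, set
\[
\Delta=\inf_{\mu\text{ balanced}}\ \sup_{T\in\cT}\ \E\,H(TP,TP').
\]
For two simple hypotheses, $\Delta=\frac12\sup_TH(TP,TQ)$. This is the quantity that governs the uniform-prior case in~\cite{KPJ25}.

\begin{thr}[Sample complexity for $M$ distributions]\label{thm:finite}
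Let $|\cP|=M$. For every constraint and every $0<\delta\le1/3$,
\[
\frac1{288\Delta}\le\nbb(\delta)\le\nseq(\delta)\le\left\lceil\frac2\Delta\log\frac{M^2}{\delta}\right\rceil .
\]
In particular, $\nseq\lesssim\nbb\log M$.
\end{thr}

Under local privacy the formula becomes explicit. Let $v(\mu)=\max_{f:\cX\to[-1,1]}\mathrm{Var}_{P\sim\mu}(Pf)$, and let $V$ be the infimum of $v(\mu)$ over balanced priors.

\begin{cor}[Locally private testing]\label{cor:ldp}
Let $|\cP|=M$ and $\cT=\LDP$, with $0<\epsilon\le1$. For $0<\delta\le1/3$,
\[
\frac{\log(1/\delta)}{\epsilon^2V}\lesssim\nbb(\delta)\le\nseq(\delta)\lesssim\frac{\log(M/\delta)}{\epsilon^2V}.
\]
When $\delta\le1/M$, both sample complexities are therefore determined up to universal constants on every instance.
\end{cor}

Finally, the factor $\log M$ in Theorem~\ref{thm:finite} is optimal. It is optimal up to $\log\log M$ for each of the two standard constraints.

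\begin{thr}[Tightness of the logarithmic factor]\label{thm:finite-tight}
For every sufficiently large $k$, there are problems with $M=2^k$ simple hypotheses such that:
\begin{enumerate}
\item[(a)] under a suitable constraint, $\nbb\le3$ and $\nseq\ge k/12$;
\item[(b)] under $\cT_D$ with $D=2^k$, $\nbb\le3$ and $\nseq\gtrsim k/\log k$;
\item[(c)] under $\LDP$ with $0<\epsilon\le1$, $\nbb\lesssim k^2\log k/\epsilon^2$ and $\nseq\gtrsim k^3/\epsilon^2$, while $d=1$.
\end{enumerate}
\end{thr}

\section{Related Work}
Sample complexity formulas for two simple hypotheses appear in~\cite{PJL24,KPJ25}. The first of these papers also gives worst-case bounds for $M$ hypotheses. Kazemi and Jog~\cite{KJ26} study the information cost of simple binary testing on a blackboard. For composite problems such as uniformity testing, sequential lower bounds are proved in~\cite{ACLST22,AJM20}.

Blackboard lower bounds for particular problems appear in~\cite{BGMNW16,DR19,JMNR19}. They rest on an inequality of Jayram~\cite{Jay09}, which we use too (Lemma~\ref{lem:jayram}). For $M=2$ and constant error, that inequality already gives $\nbb\asymp\nseq$, and we claim no novelty for this case.

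The closest general comparisons between the models are those of~\cite{SVW16} and~\cite{JMNR19}. The first reduces protocols with $b$ bits per agent to statistical queries, at a cost exponential in $b$. The second makes a private protocol sequential, at a cost proportional to the ratio between an agent's summed per-round privacy parameters and her overall one. The separation in~\cite{JMR20} rules out a simulation with polynomial cost in $n$ alone. To our knowledge, Theorem~\ref{thm:poly} is the first polynomial bound for general constraints, and the first for $\cT_D$ with unrestricted $D$.

Sequential complexity has been characterised by statistical dimensions~\cite{Fel17}, where the information radius also appears, and by decision-estimation coefficients~\cite{FKQR21,CR25}. The quantity $\Delta$ and the upper bound in Theorem~\ref{thm:finite} belong to this line of work. Our contribution there is that the same quantity controls blackboard protocols, and that the resulting gap is attained.

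We also borrow three ideas. The first is that conditioning on a few coordinates makes the others nearly independent~\cite{Mon08,RT12}, which gives information-theoretic de Finetti theorems~\cite{BH13}. The second is to bound the length of a Bayesian procedure by the information it gains about a target variable~\cite{RVR16}. The third is pointer jumping~\cite{NW93}, whose private multi-party form in~\cite{JMNR19} is the model for Theorem~\ref{thm:finite-tight}(c).

\section{A One-Shot Bound for Blackboard Protocols}\label{sec:oneshot}
Fix a blackboard protocol $\Pi$ that obeys $\cT$, and a reference distribution $R$ on $\cX$. Let $T_i$ be the channel that maps $x$ to the transcript obtained when agent $i$ holds $x$ and the other agents hold independent samples from $R$. It is a mixture of the channels in Definition~\ref{def:main}, so $T_i\in\cT$.

\begin{lem}[\cite{Jay09,BGMNW16}]\label{lem:jayram}
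For every distribution $P$ on $\cX$,
\[
\TV(\Pi_P,\Pi_R)^2\le8\sum_{i=1}^nH(T_iP,T_iR)\le4\sum_{i=1}^n\KL(T_iP\|T_iR).
\]
\end{lem}

We include the short proof in Appendix~\ref{app:jayram}. The point for us is that the channels $T_i$ do not depend on $P$.

\begin{proof}[Proof of Theorem~\ref{thm:oneshot}]
Let $\phi(j)=I(X_0;X_1^j)$. This sequence is non-decreasing, and $0\le\phi(j)\le I(X_0;P)\le d$. There are more than $m/n$ multiples of $n$ in $[0,m]$, so one of them, say $j$, satisfies
\[
\phi(j+n)-\phi(j)\le nd/m .
\]
Put $W=X_1^j$, and let $P_W$ be the conditional law of $X_0$ given $W$. By the chain rule and exchangeability,
\begin{align*}
\E\,\KL\big(\mathrm{Law}(X_{j+1}^{j+n}\mid W)\,\big\|\,P_W^{\otimes n}\big)
&=\sum_{i=0}^{n-1}I\big(X_{j+i+1};X_{j+1}^{j+i}\mid W\big)\\
&=\sum_{i=0}^{n-1}\big(\phi(j+i)-\phi(j)\big)\le\frac{n^2d}{m}.
\end{align*}
Running $\Pi$ on $X_{j+1}^{j+n}$ produces a transcript with law $\E\,\Pi_P$. Fact~\ref{fact:div} therefore gives
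\begin{equation}\label{eq:pin}
\TV\big(\E\,\Pi_P,\ \E\,\Pi_{P_W}\big)\le n\sqrt{d/m}.
\end{equation}
Now apply Lemma~\ref{lem:jayram} to $P_W$, with $R=\bar P$. Since $\E P_W=\bar P$ and $j\le m$,
\[
\E\,\KL(T_iP_W\|T_i\bar P)=I\big(W;T_i(X_0)\big)\le J_m(\mu).
\]
By convexity and Jensen's inequality,
\begin{equation}\label{eq:cut}
\TV\big(\E\,\Pi_{P_W},\ \Pi_{\bar P}\big)\le\sqrt{\E\,\TV(\Pi_{P_W},\Pi_{\bar P})^2}\le2\sqrt{nJ_m(\mu)}.
\end{equation}
Adding \eqref{eq:pin} and \eqref{eq:cut} proves the theorem.
\end{proof}

\subsection{Sample Complexity of Composite Hypothesis Testing}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
\textbf{Lower bound.} Suppose $\nbb<\infty$. A majority vote over independent runs gives a protocol $\Pi$ with $n\lesssim\nbb$ agents and error $0.01$. Let $\Pi'$ run $\Pi$ twice, independently, on disjoint sets of agents. Both protocols obey $\cT$. Fix an unresolved prior $\mu$, and let $\eta=\TV(\E\,\Pi'_P,\Pi'_{\bar P})$.

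Under the mixture, the two answers agree with probability at least $0.98$. Under $\bar P$ they therefore agree with probability at least $0.98-\eta$. But under $\bar P$ they are independent, so the first answer takes some fixed value $a$ with probability at least $0.98-\eta$. Under the mixture it then equals $a$ with probability at least $0.98-2\eta$. As it is correct with probability at least $0.99$, hypothesis $a$ has prior mass at least $0.97-2\eta$. Since $\mu$ is unresolved, $\eta>0.03$.

Apply Theorem~\ref{thm:oneshot} to $\Pi'$ with $m=\lceil(200n)^2d\rceil$. We obtain $0.03<0.01+2\sqrt{2nJ_m(\mu)}$. Hence $J_m(\mu)\gtrsim1/n$ for every unresolved $\mu$, and $\Gamma\gtrsim1/(n^3d)$.

\medskip
\textbf{Upper bound for a fixed prior.} Suppose $\Gamma>0$. Note that $\Gamma\le d$, because $J_m(\mu)\le I(P;X_0)$. Choose $m$ such that $J_m(\nu)>m\Gamma/2$ for every unresolved $\nu$, and let $N=\lceil20d/\Gamma\rceil$.

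Given a prior $\mu$, consider the following sequential protocol. Let $\mu_t$ be the posterior of $P$ given $Y_1^{t-1}$. If $\mu_t$ is unresolved, agent $t$ uses a channel $T\in\cT$ for which $I(X_1^m;T(X_0))\ge m\Gamma/2$ under the prior $\mu_t$. Otherwise the protocol stops and names the hypothesis of posterior mass above $0.9$, and the remaining messages are constant.

For the analysis, let $W$ consist of $m$ additional samples from $P$ that no agent sees. Conditionally on $Y_1^{t-1}$, the distribution $P$ has law $\mu_t$, and the samples in $W$ and the sample of agent $t$ are i.i.d.\ from $P$. Let $A$ be the event that $\mu_1,\dots,\mu_N$ are all unresolved. Then
\[
md\ \ge\ I(W;P)\ \ge\ I(W;Y_1^N)=\sum_{t=1}^NI(W;Y_t\mid Y_1^{t-1})\ \ge\ N\,\frac{m\Gamma}{2}\,\prob(A).
\]
So $\prob(A)\le0.1$. When the protocol stops, its conditional error probability is below $0.1$. Its Bayes error is thus at most $0.2$.

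\medskip
\textbf{Removing the prior.} Let $\cP_0\subseteq\cP$ be a finite set that is $1/(10N)$-dense in $\cP$ in total variation. By public mixing, the error vectors in $\mathbb R^{\cP_0}$ of sequential protocols with $N$ agents form a convex set. This set contains a vector with all coordinates below $0.21$. Otherwise, a separating hyperplane would give a prior on which every protocol has Bayes error at least $0.21$.

Two members of $\cP$ within distance $1/(10N)$ lie in the same hypothesis, since otherwise the uniform prior on them would have Bayes error at least $0.45$. Moving the distribution by $1/(10N)$ changes the probability of any event by at most $0.1$. Our protocol therefore has error at most $0.31$ on all of $\cP$, and $\nseq\le N\lesssim d/\Gamma$.

\medskip
\textbf{Local privacy.} Let $\Pi$ and $n$ be as in the lower bound, and let $\mu$ be unresolved. An answer drawn from $\Pi_{\bar P}$ is correct for an independent $P\sim\mu$ with probability at most $0.9$. Hence $\E\,\TV(\Pi_P,\Pi_{\bar P})\ge0.09$. Lemma~\ref{lem:jayram} and Fact~\ref{fact:ldp} give $0.09^2\le44\,n\epsilon^2v(\mu)$.

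Let $f$ attain $v(\mu)$, and let $Y=R_f(X_0)$. Then $\mathrm{Cov}(f(X_1),Y)=\epsilon v(\mu)/3$. Both variables lie in $[-1,1]$, so this covariance is at most $\sqrt{2I(X_1;Y)}$ by Pinsker's inequality. It follows that $J_1(\mu)\ge\epsilon^2v(\mu)^2/18\gtrsim1/(\epsilon^2n^2)$. Thus $\Gamma\gtrsim1/(\epsilon^2n^2)$, and the upper bound gives $\nseq\lesssim\epsilon^2n^2d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:est}]
Now call a prior unresolved if, for every point $a$, it gives mass at most $0.9$ to the distributions $P$ with $\vartheta(P)$ within $3r$ of $a$. Repeat the lower bound argument, replacing ``agree'' by ``are within $2r$ of each other''. It yields a point $a$ such that, under the mixture, the first estimate is within $2r$ of $a$ with probability at least $0.98-2\eta$. Then $\vartheta(P)$ is within $3r$ of $a$ with probability at least $0.97-2\eta$. As before, every unresolved prior has $J_m(\mu)\gtrsim1/n$ for $m=\lceil(200n)^2d\rceil$.

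The upper bound argument now gives a sequential protocol with $N$ agents, where $n\le N\lesssim n^3d^2$, that is accurate to $3r$ with probability at least $0.79$ on a $1/(10N)$-dense set $\cP_0$. If $\TV(P,P')\le1/(10N)$, the blackboard estimate is within $r$ of both $\vartheta(P)$ and $\vartheta(P')$ with positive probability, so these two points are within $2r$. The sequential protocol is therefore accurate to $5r$ with probability at least $0.69$ on $\cP$.
\end{proof}

\subsection{A Quadratic Separation Under Communication Constraints}\label{sec:quad}
In all our sequential lower bounds, the distribution is $P_\theta$ for a uniformly random parameter $\theta$. We may then fix the public coins and ignore post-processing. Under $\cT_D$, this means that each channel has at most $D$ outputs.

We will compare the real experiment with a \emph{modified} one, in which agent $t$ draws from some other law $P_{\theta,t}$. Coupling the messages one at a time shows that the two laws of $(\theta,Y_1^N)$ are at total variation distance at most
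\begin{equation}\label{eq:hybrid}
\sum_{t=1}^Ne_t,\qquad e_t=\E\,\TV(T^tP_\theta,\,T^tP_{\theta,t}).
\end{equation}
Here the expectation is over $\theta$ and $Y_1^{t-1}$ in the modified experiment.

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Let $G=n^2$, let $q$ be the least power of two with $q\ge(Gk)^{20}$, and let $D=q^2$. For large $k_0$ we have $\log q\le k$. The parameter $\theta$ consists of a bit $j$, which names the hypothesis, and polynomials $p_{g,c}$ over $\F_q$ of degree less than $k$, for $g\in[G]$ and $c\in[k]$. A sample is equally likely to be of either of two kinds.
\begin{itemize}
\item A \emph{key} is $(g,c,p_{g,c})$, with $(g,c)$ uniform.
\item A \emph{table} is $(g,u,y)$, with $(g,u)$ uniform in $[G]\times\F_q$. The array $y\in\{0,1\}^{[k]\times\F_q}$ is uniform, except for the planted entries $y(c,p_{g,c}(u))=j$, one in each row $c$.
\end{itemize}
Taking $R$ to be the equal mixture of the uniform laws on the two kinds shows that $d\le k\log q$.

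\medskip
\textbf{Blackboard protocol.} Each of $5n$ agents announces her kind and her value of $g$. A given pair holds a key and a table with the same $g$ with probability $1/(2G)$. These events are pairwise independent, and their expected number is at least $5$. By Chebyshev's inequality, some such pair exists with probability at least $4/5$. In the first such pair, the table holder writes $u$. The key holder writes $c$ and $z=p_{g,c}(u)$. The table holder then writes $y(c,z)=j$. Each agent writes at most $2\log_2q$ bits.

\medskip
\textbf{Sequential protocols.} Let $N=\lfloor Gk^2/10\rfloor$. In the modified experiment all arrays $y$ are uniform, so the messages are independent of $j$. The following lemma is proved in Appendix~\ref{app:guess}.

\begin{lem}\label{lem:guess}
Fix $g,c$ and $t\le N$, and let $u\in\F_q$ be uniform and independent of the modified experiment. Any randomised guess of $p_{g,c}(u)$ from $u$, $Y_1^{t-1}$, $j$ and the other polynomials is correct with probability at most $\gamma=k/\sqrt q+e^{-k/10}$.
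\end{lem}

To bound $e_t$, condition on agent $t$ holding a table with given $(g,u)$, and plant its rows one at a time. Suppose rows $1,\dots,c-1$ are planted and the rest are uniform. Let $Y$ be the output of $T^t$ on this table, and put $I_z=I(y(c,z);Y)$. By Fact~\ref{fact:div}, $\sum_zI_z\le\log D\le2k$.

Planting row $c$ amounts to conditioning on $y(c,z)=j$ at $z=p_{g,c}(u)$. Since $y(c,z)$ is a fair bit, Pinsker's inequality shows that this moves the law of $Y$ by at most $\sqrt{I_z}$. The numbers $I_z/(2k)$ have sum at most one, and they depend only on the data allowed in Lemma~\ref{lem:guess}. Reading them as the probabilities of a guess gives $\E\,I_{p_{g,c}(u)}\le2k\gamma$. Summing over rows, $e_t\le k\sqrt{2k\gamma}$.

Finally, $k\ge40\log G$ implies $\gamma\le G^{-2}(k^{-9}+e^{-k/20})$. The sum in \eqref{eq:hybrid} is thus at most
\[
k^3\sqrt{2k\,(k^{-9}+e^{-k/20})},
\]
which is below $1/6$ for large $k_0$. So $N$ agents find $j$ with probability less than $2/3$.
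\end{proof}

\section{Hypothesis Testing with Finitely Many Distributions}\label{sec:finite}
For two hypotheses, the Hellinger affinity of the transcripts bounds the error and shrinks with each message. For $M$ distributions we use a geometric mean of the likelihoods, weighted by a balanced prior that changes as messages arrive.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
\textbf{Lower bound.} Let $\Pi$ have $n$ agents and error $1/3$, and let $\mu$ be balanced. An answer drawn from $\Pi_{\bar P}$ is correct for an independent $P\sim\mu$ with probability at most $1/2$. Hence $\E\,\TV(\Pi_P,\Pi_{\bar P})\ge1/6$. Lemma~\ref{lem:jayram} with $R=\bar P$ and the convexity of $H$ give
\[
\frac1{36}\le8\sum_i\E\,H(T_iP,T_i\bar P)\le8n\sup_{T\in\cT}\E\,H(TP,TP').
\]
Taking the infimum over $\mu$ gives $n\ge1/(288\Delta)$.

\medskip
\textbf{Upper bound.} Suppose $\Delta>0$. We use $\KL(\mu\|w)=\sum_P\mu_P\log(\mu_P/w_P)$ for any non-negative vector $w$, and take products and square roots of vectors coordinatewise. For $L\in[0,1]^{\cP}$, define
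\[
\Phi(L)=\exp\Big(-2\min_{\mu\text{ balanced}}\KL(\mu\|\sqrt L)\Big).
\]
Suppose $\Phi(L)>0$, and let $\nu$ attain the minimum. The balanced priors form a compact convex set. So Csisz\'ar's inequality for information projections~\cite{Csi75} states that
\[
\KL(\mu\|\sqrt L)\ge\KL(\mu\|\nu)+\KL(\nu\|\sqrt L)\qquad\text{for every balanced }\mu .
\]
For $p\in[0,1]^{\cP}$, add $-\sum_P\mu_P\log\sqrt{p_P}$ to both sides. By Jensen's inequality,
\[
\KL(\mu\|\sqrt{Lp})\ge\KL(\mu\|\nu\sqrt p)+\KL(\nu\|\sqrt L)\ge-\log\sum_P\nu_P\sqrt{p_P}+\KL(\nu\|\sqrt L).
\]
That is,
\begin{equation}\label{eq:pot}
\Phi(Lp)\le\Phi(L)\Big(\sum_P\nu_P\sqrt{p_P}\Big)^2 .
\end{equation}

The protocol is as follows. Let $L_P$ be the probability under $P$ of the messages so far. If $\Phi(L)>0$, the next agent uses a channel $T$ with $\E_{P,P'\sim\nu}H(TP,TP')\ge\Delta/2$. Otherwise she uses any channel, and $\Phi$ remains zero. A message $y$ multiplies $L$ by the vector $p(y)=(TP(y))_{P\in\cP}$. Summing \eqref{eq:pot} over $y$ gives
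\[
\sum_y\Phi(Lp(y))\le\Phi(L)\big(1-\E_{P,P'\sim\nu}H(TP,TP')\big)\le e^{-\Delta/2}\,\Phi(L).
\]
Initially $L$ is the all-ones vector and $\Phi(L)\le M^2$. After $N$ agents, the sum of $\Phi(L)$ over all transcripts is therefore at most $M^2e^{-N\Delta/2}$.

The protocol names the hypothesis containing a maximiser $\hat P$ of $L$. If this answer is wrong for $P$, then the uniform prior on $\{P,\hat P\}$ is balanced, and so $\Phi(L)\ge\sqrt{L_PL_{\hat P}}\ge L_P$. Summing over such transcripts bounds the error under $P$ by $M^2e^{-N\Delta/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ldp}]
By Fact~\ref{fact:div}, $H(R_fP,R_fP')\ge\epsilon^2(Pf-P'f)^2/72$. Hence $\Delta\ge\epsilon^2V/36$, and Theorem~\ref{thm:finite} gives the upper bound.

For the lower bound, let $\Pi$ have $n$ agents and error $\delta$. Let $\mu$ be balanced, and define $T_i$ with $R=\bar P$. By Fact~\ref{fact:factor}, $\Pi_{\bar P}/\Pi_P=\prod_i(T_i\bar P/T_iP)$ on the support of $\Pi_{\bar P}=T_i\bar P$. With Fact~\ref{fact:ldp}, this gives
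\[
\E\,\KL(\Pi_{\bar P}\|\Pi_P)=\sum_i\E\,\KL(T_i\bar P\|T_iP)\le11n\epsilon^2v(\mu).
\]
The answer is wrong for $P\sim\mu$ with probability at least $1/2$ when drawn from $\Pi_{\bar P}$, and at most $\delta$ when drawn from $\Pi_P$. By data processing, the left side is at least $\frac12\log\frac1{4\delta(1-\delta)}\gtrsim\log(1/\delta)$. Now take the infimum over $\mu$.
\end{proof}

All three parts of Theorem~\ref{thm:finite-tight} use one family of distributions. Call the binary strings of length less than $k$ \emph{nodes}, and fix a number $K$ of \emph{types}. A sample is a pair $(a,r)$, where $a\in[K]$ is a type and $r$ assigns a bit $r_u$ to each node $u$. For $\theta\in\{0,1\}^k$ and $0\le i\le k$, define $P_\theta^{(i)}$ by drawing $(a,r)$ uniformly and then setting
\begin{equation}\label{eq:tree}
r_{\theta_{<l}}=\theta_l\qquad\text{for all }l\le i\text{ with }l\equiv a\pmod K .
\end{equation}
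The hypotheses are the distributions $P_\theta=P_\theta^{(k)}$. At the levels of her own type, an agent can extend a correct prefix of $\theta$ by one bit. A blackboard protocol can return to her when those levels are reached, whereas a sequential protocol keeps needing new agents. Appendix~\ref{app:tight} gives the proofs.

\section{Conclusion}
For testing and estimation under any information constraint, blackboard and sequential protocols are polynomially equivalent once the information radius is taken into account. For $M$ distributions, the largest possible gap is $\Theta(\log M)$. Several points remain open. The exponent of $d$ in Theorem~\ref{thm:poly} is optimal, but we know only that the exponent of $\nbb$ lies between $2$ and $3$. Under local privacy it lies between $3/2$ and $2$. For $\cT_D$ and $\LDP$, a factor $\log\log M$ separates Theorems~\ref{thm:finite} and~\ref{thm:finite-tight}. Lastly, our sequential protocols are not computationally efficient, and we do not know whether efficiency can be preserved.

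\appendix

\section{Proofs for Section~\ref{sec:oneshot}}

\subsection{Proof of Lemma~\ref{lem:jayram}}\label{app:jayram}
We follow~\cite{Jay09}. For $S\subseteq[n]$, let $\Pi_S$ be the law of the transcript when the agents in $S$ draw from $P$ and the others draw from $R$. Put $u_S=\sqrt{\Pi_S}-\sqrt{\Pi_\emptyset}$, so that $\|u_S\|_2^2=2H(\Pi_S,\Pi_\emptyset)$. For disjoint $S$ and $S'$, Fact~\ref{fact:factor} gives $\Pi_S\Pi_{S'}=\Pi_{S\cup S'}\Pi_\emptyset$ at every leaf. Hence $\|u_S-u_{S'}\|_2=\|u_{S\cup S'}\|_2$.

Let $S_1,\dots,S_s$ partition $[n]$, where $s\ge2$ is a power of two and blocks may be empty. Then
\[
\sum_{a<b}\|u_{S_a\cup S_b}\|_2^2=\sum_{a<b}\|u_{S_a}-u_{S_b}\|_2^2\le s\sum_a\|u_{S_a}\|_2^2 .
\]
A uniformly random perfect matching of the blocks contains each pair with probability $1/(s-1)$. We can therefore merge the blocks in pairs while increasing $\sum_a\|u_{S_a}\|_2^2$ by a factor of at most $s/(s-1)$. Start from the singletons, padded with empty blocks, and merge until one block remains. Since $\prod_{l\ge1}(1-2^{-l})^{-1}<4$, we obtain
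\[
H(\Pi_P,\Pi_R)\le4\sum_iH(T_iP,T_iR).
\]
Fact~\ref{fact:div} completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:guess}}\label{app:guess}
Write $p=p_{g,c}$, and let $s$ be the number of agents before $t$ who hold a key labelled $(g,c)$. Then $\E\,2^s\le(1+\frac1{2Gk})^N\le e^{k/20}$. Hence $\prob(s>k/4)\le2^{-k/4}e^{k/20}\le e^{-k/10}$.

Fix all randomness other than $p$ and $u$, including the coins of the channels and of the guess, and suppose $s\le k/4$. Only $s$ of the samples depend on $p$. So as $p$ varies, $Y_1^{t-1}$ takes at most $D^s\le q^{k/2}$ values. Each value determines a guessing function $h:\F_q\to\F_q$. Let $\alpha(p,h)$ be the fraction of points at which $p$ and $h$ agree.

For fixed $h$, the moment $\E_p\,\alpha(p,h)^k$ is the probability that $p$ and $h$ agree at $k$ independent uniform points. Reveal these points one at a time. Each repeats an earlier point with probability at most $(k-1)/q$. Otherwise it is a point of agreement with probability $1/q$, because the values of $p$ at any $k$ distinct points are independent and uniform. Thus $\E_p\,\alpha(p,h)^k\le(k/q)^k$, and
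\[
\E_p\max_h\alpha(p,h)\le\Big(\sum_h\E_p\,\alpha(p,h)^k\Big)^{1/k}\le\frac{k}{\sqrt q}.
\]
Adding $\prob(s>k/4)$ proves the lemma. \qed

\section{Proofs for Section~\ref{sec:finite}}\label{app:tight}
We use the family defined by \eqref{eq:tree}. In the lower bounds $\theta$ is uniform, and the conventions at the start of Section~\ref{sec:quad} apply.

\subsection{Proof of Theorem~\ref{thm:finite-tight}(a)}
Let $K=2$. A \emph{path channel} outputs $a$ and then walks down the tree of nodes from the root. It outputs $r_u$ at each node $u$ that it visits, and it chooses the next child as a function of its outputs so far. Let $\cT$ be the closure of the path channels.

On the blackboard, three agents announce their types. Both types occur with probability $3/4$. In that case one agent of each type is chosen, and these two take turns writing $r_{\theta_{<l}}=\theta_l$ for $l=1,\dots,k$. When the other samples are fixed, the transcript is a function of the output of a path channel applied to the remaining sample. So the protocol obeys $\cT$, and $\nbb\le3$.

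Now consider a sequential protocol with $N$ agents. Nothing that has been output depends on $\theta_l$ until some walk visits the node $\theta_{<l}$. We may therefore draw $\theta_l$ at the first such visit, which we call a \emph{discovery}. The discoveries of one agent occur at consecutive levels. At each discovery with $l\not\equiv a\pmod2$, the bit she reads is independent of $\theta_l$, so she makes no further discovery with probability at least $1/2$. Her number of discoveries is thus stochastically at most twice a geometric variable of mean $2$.

By Markov's inequality, all $k$ discoveries occur with probability at most $4N/k$. If they do not, then $\theta_k$ is a fair bit given the messages. The success probability is at most $1/2+2N/k$, and so $\nseq\ge k/12$. \qed

\subsection{Proof of Theorem~\ref{thm:finite-tight}(b)}
Keep $K=2$. In the blackboard protocol above, each agent writes at most $1+\lceil k/2\rceil\le k$ bits. So $\nbb\le3$ under $\cT_D$ with $D=2^k$.

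Let $L=2\lceil4\log_2k\rceil$ and $N=\lfloor(k-1)/L\rfloor$. In the modified experiment, agent $t$ draws from $P_\theta^{(tL)}$. The messages are then independent of $\theta_k$. To bound $e_t$ in \eqref{eq:hybrid}, let the first $t-1$ samples be modified, and compare a real sample $(a,r)$ for agent $t$ with a modified one.

Put $Z=\theta_{\le tL}$. Let $\cG$ consist of $\theta_{\le(t-1)L}$, $Y_1^{t-1}$, $a$, and the bits $r_u$ with $|u|<tL$. For each node $u$ of length $tL$, let $r^u$ be the restriction of $r$ to the subtree rooted at $u$. The pair $(\cG,Z)$ has the same law in the two cases. Given $\cG$, the node $Z$ is uniform on a set of $2^{L/2}$ nodes, because the pointers in $r$ determine only half of its last $L$ steps.

In both cases, the arrays $r^u$ are independent and uniform given $(\cG,Z)$. In the real case this holds because we can draw $r^Z$ uniformly first, and then generate $\theta_{>tL}$ by following $r^Z$ at levels of type $a$ and fair coins at the other levels. Hence $(\cG,Z,r,Y_t)$ has the same law in the two cases, and $Z$ is independent of $(r,Y_t)$ given $\cG$.

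Given $(\cG,Z)$, the string $\theta_{>tL}$ is uniform in both cases. It is independent of $Y_t$ in the modified case, and it depends on $Y_t$ only through $r^Z$ in the real case. The Kullback--Leibler divergence from the real law of $(\cG,\theta,Y_t)$ to the modified law is therefore
\[
I(\theta_{>tL};Y_t\mid\cG,Z)\le I(r^Z;Y_t\mid\cG,Z)\le2^{-L/2}\sum_uI(r^u;Y_t\mid\cG)\le2^{-L/2}\log D\le k^{-3}.
\]
Thus $e_t\le k^{-3/2}$. The success probability with $N$ agents is at most $1/2+k^{-1/2}$, which is below $2/3$ for large $k$. \qed

\subsection{Proof of Theorem~\ref{thm:finite-tight}(c)}
Let $K=k$. Each $P_\theta$ is within divergence $\log2$ of the uniform distribution, so $d=1$.

The blackboard protocol has $k$ rounds. In round $l$, let $u$ be the current estimate of $\theta_{<l}$. Every agent applies $R_f$ with $f(a,r)=\mathbf 1\{a=l\}(-1)^{r_u}$. If $u$ is correct, each message has mean $(-1)^{\theta_l}\epsilon/(3k)$, and we estimate $\theta_l$ by majority. By Hoeffding's inequality and a union bound along the correct path, $O(k^2\log k/\epsilon^2)$ agents suffice. An agent's messages are fair coins except in round $a$. Her factor in Fact~\ref{fact:factor} therefore lies between $2^{-k}(1-\epsilon/3)$ and $2^{-k}(1+\epsilon/3)$, and the protocol obeys $\LDP$.

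For the lower bound, let $\gamma_i(t)$ be the supremum, over sequential protocols with $t$ agents, of the probability of guessing $\theta_{\le i}$ when the samples come from $P_\theta^{(i)}$. Put $\kappa=11\epsilon^2/k^2$.

For $f:\cX\to[-1,1]$ and a node $u$ of length $i$, let $\hat f(u)=\E[f(i+1,r)(-1)^{r_u}]$, with $r$ uniform. Then $\sum_u\hat f(u)^2\le1$ by Bessel's inequality, and
\[
\big|P_\theta^{(i+1)}f-P_\theta^{(i)}f\big|=|\hat f(\theta_{\le i})|/k .
\]
By Fact~\ref{fact:ldp}, each $T\in\LDP$ therefore has non-negative weights $q_T(u)$, with sum at most one, such that
\[
\KL\big(TP_\theta^{(i)}\,\big\|\,TP_\theta^{(i+1)}\big)\le\kappa\,q_T(\theta_{\le i}).
\]

Fix a protocol with $t$ agents that guesses $\theta_{\le i+1}$. Under $P_\theta^{(i)}$ it succeeds with probability at most $\gamma_i(t)/2$. The weights $q_{T^{s+1}}$ define a randomised guess of $\theta_{\le i}$ from the first $s$ messages. By the chain rule, the divergence from the law of $(\theta,Y_1^t)$ under $P_\theta^{(i)}$ to its law under $P_\theta^{(i+1)}$ is thus at most $\kappa\sum_{s=0}^{t-1}\gamma_i(s)$. If an event has probabilities $p$ and $p'$ under two laws, Fact~\ref{fact:div} gives $(\sqrt p-\sqrt{p'})^2\le2H\le\KL$. Hence
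\[
\sqrt{\gamma_{i+1}(t)}\le\sqrt{\gamma_i(t)/2}+\Big(\kappa\sum_{s=0}^{t-1}\gamma_i(s)\Big)^{1/2}.
\]
Note that $\kappa\sum_{s<t}e^{100\kappa s}\le e^{100\kappa t}/100$ and $(2^{-1/2}+0.1)^2\le2/3$. Starting from $\gamma_0=1$, induction on $i$ gives
\[
\gamma_i(t)\le(2/3)^i\,e^{100\kappa t}.
\]
Therefore $\gamma_k(N)\ge2/3$ forces $N\gtrsim k/\kappa\asymp k^3/\epsilon^2$. \qed

\end{document}
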